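\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Reparametrization invariant norms on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the seminorms that are invariant under diffeomorphisms on the smooth compactly supported sections of an arbitrary natural vector bundle over a connected oriented $n$-manifold. No continuity is assumed. Our main result states that they are all dominated by one of them, an Orlicz-type norm of a natural differential operator with values in densities of matrix weight. For $n\ge2$ we determine the bundles that admit an invariant norm and prove that this norm is unique up to equivalence. The resulting spaces include the $L^q$ spaces and the Kalton--Peck spaces. We also list all invariant seminorms on irreducible tensor fields. Nonzero ones exist only on functions, on $1/q$-densities and on $(n-1)$-forms. For functions, this solves a problem of Frosini and Landi.
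\end{abstract}

\section{Introduction}

The \emph{natural pseudo-distance} compares two functions $\varphi,\psi$ on a closed manifold by minimizing $\max|\varphi-\psi\circ h|$ over all reparametrizations $h$ (cf.\ \cite{DF}). Frosini and Landi \cite{FL} observed that any \emph{reparametrization invariant norm} (RPI-norm) could replace the sup norm in this definition. They asked which norms of this kind exist, whether they can come from inner products, and how much they reveal about a function. They treated the real line, where RPI-norms are plentiful, and left open the case of $\R^n$ and of closed manifolds. Pseudo-distances defined by other invariant seminorms were then considered in \cite{AF}.

The same questions make sense for every kind of field on which diffeomorphisms act: vector fields, forms, tensors, densities, jets. On an $n$-manifold three examples are classical. They are the sup norm of a function, the $L^q$ norm of a $1/q$-density, and the seminorm $\int|d\beta|$ of an $(n-1)$-form, which is the total variation when $n=1$. Are there any others? In how many ways can the size of a field be measured on a manifold that carries no additional structure?

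This paper answers these questions, up to domination for all natural vector bundles and exactly for irreducible tensor fields in dimension at least two.

The closest earlier results that we know concern scalar functions in symplectic geometry. After work of Ostrover and Wagner \cite{OW}, Buhovsky and Ostrover \cite{BO} proved that on a closed symplectic manifold every $C^\infty$-continuous norm invariant under Hamiltonian diffeomorphisms is dominated by the sup norm (see also \cite{Le}). Buhovsky and Stoki\'c removed the continuity assumption \cite{BS1} and treated open manifolds \cite{BS2}. Their group is smaller than ours, so on closed symplectic manifolds our upper bound for scalar functions follows from their work. Two other uniqueness theorems are related to ours: that of the Fisher--Rao metric \cite{BBM}, and that of the exterior derivative among natural linear operators on tensor fields \cite{Pa,Ru,Te}.

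\subsection{The results and the main ideas}

Let $\Theta$ be an endomorphism of a finite-dimensional space $W$. A \emph{$\Theta$-density} is a $W$-valued field that is multiplied by $J^\Theta$ under a change of coordinates with Jacobian $J$. We call $\Theta$ \emph{admissible} if its eigenvalues lie in the strip $0\le\re\theta\le1$, and those on the boundary have no nontrivial Jordan blocks. In this case the formula
$$\|s\|_\Theta=\sup_m\int_M|m^{-\Theta}s|\,m,$$
where $m$ ranges over the smooth positive probability densities, defines an RPI-norm. For $\Theta=1/q$ it is the $L^q$ norm. We prove the following statements for compactly supported smooth sections over a connected oriented manifold.

\begin{enumerate}
\item For every natural vector bundle, in every dimension, there are an admissible $\Theta$ and a natural differential operator $D$ with values in $\Theta$-densities such that every RPI-seminorm satisfies $p(s)\le C\|Ds\|_\Theta$ (Theorem~\ref{main}).
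\item If $n\ge2$, the only natural bundles with an RPI-norm are those of $\Theta$-densities with $\Theta$ admissible. On them all RPI-norms are equivalent to $\|\cdot\|_\Theta$ (Theorem~\ref{unique}).
\item If $n\ge2$, the RPI-seminorms on irreducible tensor fields are
$$\Phi(\max f,-\min f),\qquad \Phi(\|s_+\|_q,\|s_-\|_q),\qquad c\int|d\beta|$$
on functions, $1/q$-densities and $(n-1)$-forms respectively, for an explicit class of functions $\Phi$ of two variables. On all other irreducible tensor fields they vanish (Theorem~\ref{list}).
\end{enumerate}

In particular, in dimension at least two the natural pseudo-distance is unique up to equivalence, and the reconstruction theorem of \cite{FL} has no analogue (Corollary~\ref{functions}). The three classical examples do not exhaust the theory, since Jordan blocks in $\Theta$ produce the twisted sums of Kalton and Peck (Remark~\ref{KP}).

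The main idea is that an RPI-seminorm cannot increase when we average reparametrizations of a section and pass to a weak limit. This is justified in Section~\ref{gen}, where we prove that RPI-seminorms are automatically continuous. In Section~\ref{dens} we use it to mix the values of a density, which gives the upper and lower bounds. In Section~\ref{alg} we encode what RPI-seminorms can detect in a module over the Lie algebra of polynomial vector fields. Modules of this kind were introduced by Rudakov \cite{Ru}. Three families of diffeomorphisms (oscillations, stretchings and shears) restrict our module so much that it can be computed. The oscillations are the laminates familiar from the calculus of variations. Section~\ref{rel} combines the analysis with the algebra, and Section~\ref{open} lists some open problems.

\section{Reparametrization invariant seminorms: definition and general properties}\label{gen}

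\subsection{Notations and basic definitions}

Throughout, $M$ is a connected oriented smooth manifold of dimension $n\ge1$, without boundary. The group $\G(M)$ consists of the diffeomorphisms that are joined to the identity by a compactly supported isotopy. We write $x=(x_1,x')\in\R^n$ and $\D=C_c^\infty(\R^n)$. For a local diffeomorphism $g$ of $\R^n$ we set
$$J_g=\det Dg,\qquad g_x(\xi)=g(x+\xi)-g(x).$$
Convergent sequences of sections or distributions are always required to have their supports in a fixed compact set. The letter $C$ denotes constants that do not depend on the section under consideration.

\begin{defn}
A \emph{natural vector bundle} $E$ is given by a finite-dimensional real vector space $V$ and a smooth anti-homomorphism $R$, with values in $GL(V)$, of the group of $r$-jets of orientation-preserving diffeomorphisms of $(\R^n,0)$. In oriented charts its sections are $V$-valued functions, which transform by $(g^*s)(x)=R(g_x)\,s(g(x))$. A \emph{natural differential operator} is a linear differential operator with constant coefficients that commutes with all these transformations.
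\end{defn}

We refer to \cite{KMS} for these notions. The space of compactly supported smooth sections over $M$ is denoted by $\Gamma_c(M,E)$, and the Lie derivative by $L_X$.

\begin{defn}
An \emph{RPI-seminorm} is a seminorm $p:\Gamma_c(M,E)\to[0,\infty)$ such that $p(g^*s)=p(s)$ for all $g\in\G(M)$.
\end{defn}

We shall often use the \emph{disc theorem} \cite[Chapter 8]{Hi}. It says that two orientation-preserving embeddings of a closed $n$-disc into $M$ differ by an element of $\G(M)$, and that for $n\ge2$ the same holds for finite disjoint unions of discs. In particular, an RPI-seminorm on $\R^n$ is invariant under all orientation-preserving diffeomorphisms of $\R^n$. Each RPI-seminorm on $M$ restricts to one on every chart diffeomorphic to $\R^n$.

\subsection{Every RPI-seminorm is continuous}

The next proof combines a gliding hump with a small divisor argument due to Meisters \cite{Me}. Small divisors serve a similar purpose in \cite{BS1}.

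\begin{prop}\label{cont}
Let $p$ be an RPI-seminorm. For every compact set $L\subset M$ there are $k$ and $C$ such that $p(s)\le C\|s\|_{C^k}$ whenever $\supp s\subset L$.
\end{prop}

\begin{proof}
By a partition of unity we may take $M=\R^n$. For an open ball $B$ and $s$ supported in $\overline B$, set $q_B(s)=\sup_{g\in\G(B)}p(g^*s-s)\le2p(s)$. Suppose that $q_B$ is discontinuous for some ball, and hence, by affine invariance, for every ball. Take balls $B_j$ with disjoint closures that shrink to a point. There are $s_j$ supported in $\overline{B_j}$ and $g_j\in\G(B_j)$ with $\|s_j\|_{C^j}\le2^{-j}$ and $p(g_j^*s_j-s_j)\ge j$. The sum $s=\sum s_j$ is smooth, and $g_j^*s-s=g_j^*s_j-s_j$. Thus $2p(s)\ge j$ for all $j$, which is absurd. Therefore $s\mapsto p(s-Ts)$ is continuous for every translation $T$.

Let $T_a$ be the translation by $a$ in the variable $x_1$, and let $P=\sum_{j\in\Z}T_j$. The periodic section $P\partial_1s$ has mean zero in $x_1$. Since $|e^{2\pi ik\sqrt2}-1|\ge c/|k|$ for $k\neq0$, Fourier series give a smooth periodic $u$ with $(1-T_{\sqrt2})u=P\partial_1s$. Fix $\chi\in C_c^\infty(\R)$ with $P\chi=1$, and set
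$$b=\chi(x_1)u,\qquad \psi=\partial_1s-(1-T_{\sqrt2})b,\qquad a=\sum_{j\ge0}T_j\psi .$$
Then $P\psi=0$, so $a$ has compact support, and $\partial_1s=(1-T_1)a+(1-T_{\sqrt2})b$. The sections $a,b$ depend linearly and continuously on $s$. Hence $s\mapsto p(\partial_1s)$ is continuous, and the same holds for the other derivatives.

Finally, fix $\eta\in\D$ with integral $1$. The Poincar\'e lemma with compact supports gives $s=\eta\int s+\sum_i\partial_is_i$, with $s_i$ depending linearly and continuously on $s$. The first term lies in a finite-dimensional space, and the claim follows.
\end{proof}

It follows that $p$ does not increase when we average a continuous compact family of reparametrizations of a section. On $\R^n$ this applies to convolution with a probability density in $\D$. It also follows that the null space of $p$ is stable under Lie derivatives.

\begin{prop}\label{lsc}
If $s_j,s\in\Gamma_c(M,E)$ and $s_j\to s$ in the sense of distributions, then $p(s)\le\liminf p(s_j)$.
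\end{prop}

\begin{proof}
Let the compact set $L$ contain all the supports. Choose compactly supported vector fields $X_1,\dots,X_k$ that span the tangent spaces near $L$, and let $g^y$ be the time-one map of $\sum y_iX_i$. For an approximate identity $\eta_\eps$ on $\R^k$ set $P_\eps s=\int\eta_\eps(y)(g^y)^*s\,dy$. For small $y$ and for $x$ near $L$, the map $y\mapsto g^y(x)$ is a submersion. So, for small $\eps$, the operator $P_\eps$ has a smooth kernel on sections supported in $L$, and $P_\eps s_j\to P_\eps s$ smoothly. Hence $p(P_\eps s)=\lim p(P_\eps s_j)\le\liminf p(s_j)$. Now let $\eps\to0$.
\end{proof}

\subsection{The Shearing Lemma}

If $p(\sum_{j=0}^kt^js_j)$ stays bounded as $t\to\infty$, then $p(s_j)=0$ for $j\ge1$, as one sees by dividing by $t^k$ and using induction. Here is a first application of this remark.

\begin{lem}[\textbf{Shearing Lemma}]\label{shear}
Let $n\ge2$, and let $(\R/\Z)\times\R^{n-1}$ be embedded in $M$, preserving the orientation. If a section $s$ has compact support in this solid torus and does not depend on $x_1$, then $p(L_{x_2\partial_1}s)=0$ for every RPI-seminorm $p$.
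\end{lem}

\begin{proof}
Near $\supp s$, the shear $(x_1+tx_2,x')$ agrees with an element of $\G(M)$. It transforms $s$ into $R(A_t)s$, where $A_t$ is a unipotent one-parameter subgroup of $SL_n(\R)$. Such subgroups act unipotently in every finite-dimensional representation. So $R(A_t)s$ is a polynomial in $t$ on which $p$ is constant, and its linear coefficient is $L_{x_2\partial_1}s$.
\end{proof}

\section{Canonical norms on densities}\label{dens}

\subsection{The integral definition}

Let $W$ be a finite-dimensional normed space and $\Theta\in\operatorname{End}W$. We denote by $F_\Theta$ the bundle of $\Theta$-densities, on which $g^*s=J_g^\Theta\,(s\circ g)$. If $m$ is a smooth positive density, every section is uniquely of the form $m^\Theta f$, where $f$ is a $W$-valued function.

\begin{defn}
We say that $\Theta$ is \emph{admissible} if $|t^\Theta|\le C(1+t)$ for all $t>0$. In this case the \emph{canonical norm} is $\|s\|_\Theta=\sup_m\int_M|m^{-\Theta}s|\,m$, where $m$ ranges over the smooth positive densities of total mass $1$.
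\end{defn}

By the Jordan normal form, this agrees with the definition in the Introduction. A change of norm on $W$ replaces $\|\cdot\|_\Theta$ by an equivalent norm.

\begin{lem}\label{normal}
Let $\Theta$ be admissible.
\begin{enumerate}
\item If $\int m\le1$, then $\|m^\Theta f\|_\Theta\le C\sup|f|$. In particular, $\|\cdot\|_\Theta$ is an RPI-norm.
\item If $\|s\|_\Theta\le1$, then $s=m^\Theta f$ with $\int m=1$ and $\sup|f|\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
The first statement follows from $|(m/m')^\Theta f|\,m'\le C|f|(m+m')$.

For the second, replace $|w|$ by $\sup_{t\ge1}|t^{-\Theta}w|$, so that $|t^{-\Theta}w|$ becomes nonincreasing in $t$, and assume that $\|s\|_\Theta\le1$ for this norm. Write $s=m_0^\Theta f_0$ and set
$$\mu(x)=\inf\{t>0:|t^{-\Theta}f_0(x)|<2\}.$$
The limit $|w|_\infty=\lim_{t\to\infty}|t^{-\Theta}w|$ is a seminorm on $W$. We have $\int|f_0|_\infty m\le1$ for every probability density $m$, so $|f_0|_\infty\le1$ everywhere. Thus $\mu$ is finite. It is also upper semicontinuous and has compact support.

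Suppose that $\int\mu m_0\ge1$. Then there is a multiple $\mu'\le\mu$ of $\mu$ with $\int\mu'm_0=1$, and $|(\mu')^{-\Theta}f_0|\ge2$ wherever $\mu'>0$. Approximating $\mu'm_0$ almost everywhere by smooth positive probability densities and using Fatou's lemma, we get $\|s\|_\Theta\ge2$, a contradiction. So $\int\mu m_0<1$, and there is a smooth probability density $m>\mu m_0$. For it, $|m^{-\Theta}s|<2$.
\end{proof}

\subsection{The Mixing Lemma}

In dimension at least two, diffeomorphisms can rearrange small cubes at will.

\begin{lem}\label{cubes}
Let $n\ge2$ and let $\Omega\subset M$ be open and connected. Let $A_1,\dots,A_k$ be disjoint open subsets of $\Omega$ carrying a smooth positive density $m$, and let $A'_1,\dots,A'_k$ be disjoint open subsets carrying a smooth positive density $m'$. Assume that $m(A_i)=m'(A'_i)<\infty$. Then, for every $\eps>0$, there are $g\in\G(\Omega)$ and compact sets $C_i\subset A_i'$ such that
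$$m'(A'_i\setminus C_i)<\eps,\qquad g(C_i)\subset A_i,\qquad g^*m=m'\ \text{ on } C_i .$$
\end{lem}

\begin{proof}
Every point of $A_i$ has an oriented chart in which $m$ is the Lebesgue measure: replace the first coordinate by the integral of $m$ along it. So, for all small $\delta$, the set $A_i$ contains finitely many disjoint closed cubes of side $\delta$, taken in such charts, that cover all but less than $\eps$ of its mass. The same holds for $A_i'$ and $m'$. Discard cubes from the larger of the two families until they have the same cardinality. Match the cubes by coordinate translations, enlarge them slightly to disjoint discs, and apply the disc theorem.
\end{proof}

\begin{lem}[\textbf{Mixing Lemma}]\label{mix}
Let $n\ge2$, let $\Theta$ be admissible, and let $p$ be an RPI-seminorm on $F_\Theta$. Let $\Omega\subset M$ be open, connected and relatively compact, let $m,m'$ be smooth positive densities on $M$, and let $f,f'\in C_c^\infty(\Omega,W)$. Assume that a measure $\pi$ on $\Omega\times\Omega$, with marginals $m'$ and $m$, satisfies
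$$\int\xi(x)f(y)\,d\pi(x,y)=\int\xi f'\,m'$$
for all continuous $\xi:M\to\R$. Then $p((m')^\Theta f')\le p(m^\Theta f)$.
\end{lem}

\begin{proof}
Cover $\Omega$, up to a null set, by finitely many disjoint open sets $U_a$ of small diameter. Up to null sets, split each $U_a$ into open sets $A'_{ab}$ and each $U_b$ into open sets $A_{ab}$, with
$$m'(A'_{ab})=m(A_{ab})=\pi(U_a\times U_b).$$
Apply Lemma~\ref{cubes}. We have $g^*(m^\Theta f)=(m')^\Theta J^\Theta(f\circ g)$, where $J=g^*m/m'$, and $J=1$ on the sets $C_{ab}$. On the remaining set $\Omega_0\subset\Omega$, admissibility gives
$$\int_{\Omega_0}|J^\Theta|\,m'\le C\big(m'(\Omega_0)+m(g\Omega_0)\big)=2C\,m'(\Omega_0),$$
which is as small as we wish. Hence, as the diameters and this mass tend to zero, $\int\xi J^\Theta(f\circ g)\,m'$ tends to $\int\xi(x)f(y)\,d\pi$. So $g^*(m^\Theta f)\to(m')^\Theta f'$ in the sense of distributions, and Proposition~\ref{lsc} applies.
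\end{proof}

We shall build $\pi$ by decomposing $m'$ and $m$ into pairs of measures of equal mass and adding up the normalized products of the pairs.

\subsection{Upper and lower bounds}

The next two propositions play the role of the Bounding Lemmas of \cite{FL}.

\begin{prop}\label{upper}
Let $\Theta$ be admissible. If $n=1$, assume that $0$ is not an eigenvalue of $\Theta$. Then every RPI-seminorm on $F_\Theta$ satisfies $p(s)\le C\|s\|_\Theta$.
\end{prop}

\begin{proof}
By Lemma~\ref{normal} we have to bound $p(m^\Theta f)$ when $\int m\le1$ and $|f|\le1$. Each coordinate of $f$ is a bounded multiple of a difference of two smooth functions with values in $[0,1]$, supported in any given neighbourhood of $\supp f$. So it is enough to bound $p(m^\Theta\chi w)$, where $w\in W$ is fixed and $0\le\chi\le1$.

\smallskip\noindent\emph{The case $n\ge2$.} Splitting $\chi$ with a fixed cut-off function, we may assume that its support misses a fixed closed ball $B$. Fix a density $m_0$ and smooth functions $\chi_0,\psi$ with values in $[0,1]$, supported in the interior of $B$, such that $\chi_0=1$ on $\supp\psi$ and $\int\psi m_0=1$. Put $c=\int\chi m\le1$, and change $m$ away from $\supp\chi$ so that $m=m_0$ on $B$. Let $\Omega$ be as in Lemma~\ref{mix} and contain $B\cup\supp\chi$.

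The function $\chi'=\chi_0+\chi-c\psi$ has values in $[0,1]$, has the same integral as $\chi_0$, and agrees with $\chi_0$ where $0<\chi_0<1$. On this last set let $\pi$ be the diagonal coupling. On its complement in $\Omega$, pair $\chi'm$ with the restriction of $m$ to $\{\chi_0=1\}$, and $(1-\chi')m$ with the restriction of $m$ to $\{\chi_0=0\}$. The Mixing Lemma gives $p(m^\Theta\chi'w)\le p(m^\Theta\chi_0w)$. Therefore
$$p(m^\Theta\chi w)\le2p(m_0^\Theta\chi_0w)+p(m_0^\Theta\psi w).$$

\smallskip\noindent\emph{The case $n=1$.} By a partition of unity we may take $M=\R$. Splitting $W$, we may assume that either $\Theta=1$, or neither $0$ nor $1$ is an eigenvalue.

If $\Theta=1$, the translates of $\eta_\eps w$, where $\eta_\eps=\eps^{-1}\eta(\cdot/\eps)$ is an approximate identity, are reparametrizations of $\eta w$. Hence $p(\eta_\eps*s)\le C\int|s|$, and we let $\eps\to0$.

In the other case, use $\int_{-\infty}^xm$ as a coordinate, so that $m=dx$ and $\supp\chi\subset(0,1)$. Fix a diffeomorphism $\gamma\ne\mathrm{id}$ of $[0,1]$ that is the identity near the endpoints, and set $T=\int_0^1(\gamma')^\Theta dx$. Its eigenvalues $\int(\gamma')^\theta dx$ have modulus less than $1$. This follows from Jensen's inequality if $0<\re\theta<1$, and from the nonconstancy of the argument of $(\gamma')^\theta$ if $\re\theta\in\{0,1\}$. So $T-1$ is invertible.

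Divide $[0,1]$ into $j$ equal intervals, and select some of them so that the indicator of their union tends weakly to $\chi$ as $j\to\infty$. Let $g_j$ be a rescaled copy of $\gamma$ on each selected interval and the identity elsewhere. If $\chi_0\in\D$ equals $1$ on $[0,1]$ and $v=(T-1)^{-1}w$, then $g_j^*(\chi_0v)$ tends weakly to $\chi_0v+\chi w$. By Proposition~\ref{lsc}, $p(\chi w)\le2p(\chi_0v)$.
\end{proof}

\begin{prop}\label{lower}
Let $n\ge2$ and let $\Theta$ be admissible. Every RPI-norm on $F_\Theta$ satisfies $\|s\|_\Theta\le Cp(s)$.
\end{prop}

\begin{proof}
Fix a positive density $m_0$ and linearly independent functions $\psi_1,\psi_2\in C_c^\infty(M)$ with $\psi_i\ge0$, $\psi_1+\psi_2\le1$ and $\int\psi_im_0=1/2$. If $M$ is closed, we require $\psi_1+\psi_2=1$. Since $p$ is a norm,
$$|w_1|+|w_2|\le Cp\big(m_0^\Theta(\psi_1w_1+\psi_2w_2)\big)\qquad(w_1,w_2\in W).$$

Let $s=m^\Theta f$ with $\int m=1$. If $M$ is closed, set $A=\Omega=M$ and $m'=m_0$. Otherwise, choose a relatively compact open set $A\supset\supp s$, and $\Omega$ as in Lemma~\ref{mix} containing $\overline A$ and the supports of the $\psi_i$. Change $m$ outside $\supp s$, and choose $m'$, so that $m(A)=1$, $m(\Omega)=m'(\Omega)$, and $m'=m_0$ on the supports of the $\psi_i$.

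Let $\lambda:A\to[0,1]$ be measurable with $\int_A\lambda m=1/2$. Pair $\psi_1m'$ with $\lambda m|_A$, pair $\psi_2m'$ with $(1-\lambda)m|_A$, and pair $(1-\psi_1-\psi_2)m'$ with $m|_{\Omega\setminus A}$. The Mixing Lemma applies with $f'=\psi_1w_1+\psi_2w_2$, where $w_1=2\int\lambda fm$ and $w_2=2\int(1-\lambda)fm$. Hence
$$\Big|\int fm\Big|+\Big|\int(2\lambda-1)fm\Big|\le Cp(s).$$
Every measurable $\xi:A\to[-1,1]$ is the sum of a constant in $[-1,1]$ and a function $2(2\lambda-1)$ with $\lambda$ as above. So $\int|f|m\le Cp(s)$, with $C$ independent of $m$.
\end{proof}

\subsection{Exact formulas for scalar densities and for $(n-1)$-forms}

By a \emph{gauge} we mean a convex, positively homogeneous real function $\Phi$ of two variables with $\Phi(a,b)=\Phi(b,a)$. Its domain is the quadrant $[0,\infty)^2$ unless otherwise stated.

\begin{prop}\label{scalar}
Let $n\ge2$. The RPI-seminorms on real $\theta$-densities, $0\le\theta\le1$, are exactly the following.
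\begin{enumerate}
\item For $\theta=0$: $\Phi(\max f,-\min f)$, where the gauge $\Phi$ is nondecreasing in each variable. If $M$ is closed, its domain is the half-plane $a+b\ge0$.
\item For $\theta=1/q$ with $1<q<\infty$: $\Phi(\|s_+\|_q,\|s_-\|_q)$, where the gauge $\Phi$ is nondecreasing in each variable.
\item For $\theta=1$: $\Phi(\|s_+\|_1,\|s_-\|_1)$, where the gauge $\Phi$ is nondecreasing in the direction $(1,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
These formulas define RPI-seminorms, because the two arguments of $\Phi$ are subadditive and, in the last case, have the same defect of additivity. Conversely, let $p$ be an RPI-seminorm.

Let $\theta=0$ and $f'(M)\subset f(M)$. Choose a connected, relatively compact open set $\Omega$ containing both supports, and cover it up to a null set by finitely many disjoint small open sets $A_i'$. Choose disjoint nonempty open sets $A_i\subset\Omega$ on which $f$ is close to a value taken by $f'$ on $A'_i$. Lemma~\ref{cubes}, applied to any densities with matching masses, gives $g$ such that $f\circ g$ is close to $f'$ in $L^1$. By Proposition~\ref{lsc}, $p(f')\le p(f)$. Hence $p(f)=\Phi(\max f,-\min f)$ with $\Phi$ nondecreasing. Moreover $\Phi(a,b)=p(a\phi_1-b\phi_2)$, where $\phi_1,\phi_2$ are fixed functions with range $[0,1]$. We take their supports disjoint if $M$ is not closed, and $\phi_2=1-\phi_1$ if it is. Together with $p(-f)=p(f)$, this shows that $\Phi$ is a gauge.

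Let $1\le q<\infty$ and $\|s_\pm\|_q=\|s'_\pm\|_q$. Apply Lemma~\ref{cubes} to the sets where $s$ and $s'$ are positive and negative, with $m=|s|^q$ and $m'=|s'|^q$. Then $g^*s=s'$ on $C_1\cup C_2$, so $\|g^*s-s'\|_q$ is as small as we wish. Proposition~\ref{upper} gives $p(s)=p(s')$. Thus $p(s)=\Phi(\|s_+\|_q,\|s_-\|_q)$ for the gauge $\Phi(a,b)=p(a\phi_1-b\phi_2)$, where $\phi_1,\phi_2,\phi_3\ge0$ have norm $1$ and disjoint supports.

If $q>1$, averaging $a\phi_1-b\phi_2$ and $a\phi_3-b\phi_2$ gives $\Phi(2^{1/q-1}a,b)\le\Phi(a,b)$. By iteration $\Phi(0,b)\le\Phi(a,b)$. If $q=1$ and $a\ge b$, averaging $a\phi_1-b\phi_2$ and $a\phi_2-b\phi_1$ gives $\Phi(a-b,0)\le\Phi(a,b)$. In both cases the required monotonicity follows by convexity.
\end{proof}

\begin{prop}\label{forms}
Let $p$ be an RPI-seminorm on $(n-1)$-forms. If $n\ge2$, then $p(\beta)=c\int|d\beta|$ for some $c\ge0$. If $n=1$, then $p(\beta)\le C(\sup|\beta|+\int|d\beta|)$.
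\end{prop}

\begin{proof}
Let $n\ge2$. We first show that $p$ vanishes on closed forms. By the Shearing Lemma it vanishes on
$$\alpha=f(x')\,dx_2\wedge\dots\wedge dx_n=L_{x_2\partial_1}\big(f(x')\,dx_1\wedge dx_3\wedge\dots\wedge dx_n\big)$$
in any solid torus, for $f$ with compact support. Any small coordinate cube can be extended to a solid torus, and we may take $f=1$ on it. For $\phi$ supported in the cube, $p$ then vanishes on $L_{\phi\partial_2}\alpha=d(\phi\,dx_3\wedge\dots\wedge dx_n)$. Permuting the coordinates and using a partition of unity, we see that $p$ vanishes on the differentials of all compactly supported forms. The forms $\alpha$ represent the Poincar\'e duals of embedded circles, and these span $H_c^{n-1}(M)\cong H_1(M;\R)$. So $p$ vanishes on all closed forms.

If $n\ge2$ or $M=\R$, we can therefore write $p(\beta)=\tilde p(d\beta)$, where $\tilde p$ is an invariant seminorm on the $n$-forms with integral zero. Fix an $n$-form of integral $1$ whose support is a closed ball, and call its reparametrizations \emph{bumps}. By the disc theorem, $\tilde p$ takes a single value on all differences of two bumps with disjoint supports. (On $\R$, the order of the supports only affects the sign.) Any difference of two bumps is a sum of three such differences. Hence
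$$\hat p(\omega)=\sup\Big\{\tilde p\Big(\omega-\omega_1\int\omega\Big):\ \omega_1\text{ is a bump}\Big\}$$
is finite. It is an RPI-seminorm on $1$-densities that extends $\tilde p$. For $n\ge2$ the claim follows from Proposition~\ref{scalar}, because $\|(d\beta)_+\|_1=\|(d\beta)_-\|_1$. For $M=\R$ it follows from Proposition~\ref{upper}, and for the circle we use a partition of unity.
\end{proof}

\section{Algebraic representation of what RPI-seminorms detect}\label{alg}

In this section $M=\R^n$ and $E$ is an arbitrary natural bundle. We assume that $V$ is complex. This is harmless, since a seminorm $p$ extends to the complexification by $p(\re s)+p(\operatorname{Im}s)$. Seminorms are still only required to be homogeneous over $\R$.

\subsection{The module $Q$}

Let $K$ be the complex space of sections on which all RPI-seminorms vanish. Let $\overline K$ be the space of compactly supported distributional sections $u$ such that $\phi*u\in K$ for all $\phi\in\D$. By Proposition~\ref{cont}, $\overline K$ is sequentially closed and consists of the distributional limits of sequences in $K$. So it is stable under diffeomorphisms and Lie derivatives.

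Let $I=\C[\partial_1,\dots,\partial_n]\otimes V$ be the space of distributional sections supported at the origin. We identify $v\in V$ with $\delta v\in I$, and set
$$N=I\cap\overline K,\qquad Q=I/N .$$
The seminorms $u\mapsto p(\phi*u)$ are well defined on $Q$, and they separate its points. Let $\tau_x$ be the translation that moves the origin to $x$. Since $\phi*u=\int\phi(y)\,\tau_yu\,dy$, we have
\begin{equation}\label{pull}
g^*(\phi*u)=\int\phi(g(x))\,J_g(x)\,\tau_x(g_x^*u)\,dx\qquad(u\in I).
\end{equation}

Let $\g=\bigoplus_{j\ge-1}\g_j$ be the Lie algebra of complex polynomial vector fields, where $\g_j$ has coefficients of degree $j+1$. Thus $\g_{-1}$ is spanned by the $\partial_i$, and $\g_0\cong\fgl_n$. Lie derivatives make $I$ and $Q$ into $\g$-modules, and differentiating (\ref{pull}) gives the finite sum
\begin{equation}\label{lie}
L_X(\phi*u)=\dv(\phi X)*u+\sum_{j}\sum_{|\alpha|\ge1}\frac1{\alpha!}(\phi\,\partial^\alpha X_j)*(x^\alpha\partial_j\cdot u).
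\end{equation}
We shall use the vector fields
$$H_i=x_i\partial_i,\qquad H=\sum H_i,\qquad e_j=x_1^{j+1}\partial_1\quad(j\ge1).$$

The module $Q$ is finitely generated over $\C[\partial]$. It is the direct sum of the finite-dimensional generalized eigenspaces $Q^\lambda$ of $H$, and we call $\lambda$ the \emph{degree}. The action of $\g_j$ raises the degree by $j$. Each vector lies in a finite-dimensional subspace stable under $\bigoplus_{j\ge0}\g_j$. The action on this subspace is the differential of the action $u\mapsto g^*u$ of a jet group. Jet groups are connected, so submodules and $\g$-homomorphisms respect this action too. A vector is \emph{singular} if it is killed by $\g_j$ for all $j\ge1$.

Two examples will be needed. For $E=F_\Theta$ we write $I=I_\Theta=\C[\partial]\otimes W$. This is the $\g$-module freely generated by a space $W$ of singular vectors on which $\fsl_n$ acts trivially and $H_i=\Theta-1$. A direct computation gives
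\begin{equation}\label{e1}
e_1\cdot\partial_1^kw=k(k+1-2\Theta)\,\partial_1^{k-1}w .
\end{equation}
The second example is the submodule $I'\subset I_1$ generated by the singular vectors $y_i=\partial_i\delta$. They span a $\fgl_n$-module isomorphic to $\g_{-1}$, with $x_i\partial_j\cdot y_k=-\delta_{ik}y_j$. The relations among them over $\C[\partial]$ are generated by $\partial_iy_j=\partial_jy_i$.

\subsection{Three restrictions on $Q$}

The first restriction comes from rapidly oscillating diffeomorphisms.

\begin{lem}[\textbf{Oscillation Lemma}]\label{osc}
Let $Q'\subset Q$ be a submodule. Let $S\subset Q/Q'$ be a finite-dimensional subspace that is stable under $H_1$ and killed by all the $e_j$. Then $1+H_1$ is admissible on $S$.
\end{lem}

\begin{proof}
Let $\gamma$ be a diffeomorphism of $\R$ with $\gamma(z+1)=\gamma(z)+1$. Set
$$g^{\eps,y}(x)=\big(\eps\gamma(x_1/\eps+y)-\eps y,\ x'\big),\qquad A_\eps=\int_0^1(g^{\eps,y})^*\,dy .$$
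The operator $A_\eps$ commutes with translations and does not increase any RPI-seminorm. So $p(\phi*A_\eps u)\le p(\phi*u)$ for $u\in I$.

Put $y=\gamma(z)$. Then $g^{\eps,y}$ maps the point $\eps(z-\gamma(z),0)$ to the origin. Its recentred germ at this point acts on the first variable by $\xi\mapsto\eps(\gamma(z+\xi/\eps)-\gamma(z))$. Factoring this germ into its linear part and a germ tangent to the identity, we obtain
$$A_\eps u=\int_0^1\tau_{\eps(z-\gamma(z),0)}\,\exp\Big(\sum_{j\ge1}\eps^{-j}c_j(z)e_j\Big)\,\gamma'(z)^{1+H_1}u\,dz ,$$
with smooth functions $c_j$ independent of $\eps$. The exponential contributes finitely many terms. Expanding the translation by Taylor's formula, we see that $\phi*A_\eps u$ is a polynomial in $1/\eps$ plus a section that tends to zero smoothly. Its constant term is $\phi*Au$, where $Au$ is the integral of a finite linear combination of terms
$$\partial_1^{\,j_1+\dots+j_k}\,e_{j_1}\cdots e_{j_k}\,\gamma'(z)^{1+H_1}u\qquad(k\ge0).$$
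The term with $k=0$ has coefficient $1$. By the remark preceding Lemma~\ref{shear}, $p$ vanishes on the nonconstant coefficients of the polynomial. Hence $p(\phi*Au)\le p(\phi*u)$.

The operator $A$ preserves degrees and submodules. On any finite sum of spaces $Q^\lambda$, a suitable finite sum of seminorms $p(\phi*\cdot)$ is a norm. For this norm, and for the quotient norm modulo $Q'$, the operator $A$ is a contraction. On $S$ only the term with $k=0$ survives. So, with $T=(1+H_1)|_S$, the operators $\int_0^1\gamma'(z)^T\,dz$ are bounded uniformly in $\gamma$.

Given $t>0$, let $\gamma'$ approximate a step function of mean $1$ that equals $t$ on an interval of length $a=1/(2+2t)$, and equals a constant $c$ elsewhere. Then $1/2<c<2$, and $at^T+(1-a)c^T$ is bounded. Therefore $|t^T|\le C(1+t)$.
\end{proof}

The second restriction comes from the fact that the logarithm of a Jacobian can be made arbitrarily large.

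\begin{lem}[\textbf{Stretching Lemma}]\label{stretch}
If $u\in Q$ is a generalized eigenvector of $H_1$ with eigenvalue $-1$, then $e_1u=0$.
\end{lem}

\begin{proof}
Any vector generates a finite-dimensional space under $H_1$ and the $e_j$. In this space, a generalized eigenspace of $H_1$ whose eigenvalue has maximal real part is killed by all the $e_j$. By Lemma~\ref{osc}, $H_1$ has no eigenvalue with positive real part on $Q$. By the same lemma, $H_1$ vanishes on its generalized kernel. So $w=e_1u$ satisfies $H_1w=0$, and $e_1^2$ and the $e_j$ with $j\ge2$ kill $U=\C[H_1]u$.

Let $g(x)=(\gamma(x_1),x')$, where $\gamma$ is an increasing diffeomorphism of $\R$. Then
$$g_x^*u=\Big(1+\frac{\gamma''}{2\gamma'}e_1\Big)(\gamma')^{H_1}u=(\gamma')^{H_1}u+\frac{\gamma''}{2(\gamma')^2}\,w .$$
Take $\phi=\phi_1(x_1)\phi_2(x')$ real, with $\phi_1\ne0$. By (\ref{pull}) we have, modulo $K$,
$$g^*(\phi*u)=\sum_l\psi_l*u_l+\Big(\frac{\gamma''}{2\gamma'}\,\phi\circ g\Big)*w,\qquad \psi_l\in\D,\ u_l\in U .$$
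Now pull back by $d_t(x)=(tx_1,x')$, using $d_t^*(\psi*v)=(t\,\psi\circ d_t)*t^{H_1}v$. Convolve with a probability density $\eta\in\D$ and let $t\to\infty$. Since $t^{H_1}u_l\to0$ and $t^{H_1}w=w$, we get
$$|c(\gamma)|\;p\big(\eta*(\delta\otimes\phi_2)*w\big)\le p(\phi*u),$$
where, by an integration by parts and a change of variable,
$$c(\gamma)=\int\frac{\gamma''}{2\gamma'}\,(\phi_1\circ\gamma)=\frac12\int\phi_1'\,\log(\gamma^{-1})' .$$
The choice $(\gamma^{-1})'=\exp(r\phi_1')$ makes $c(\gamma)$ arbitrarily large as $r\to\infty$. So $p(\eta*(\delta\otimes\phi_2)*w)=0$. Letting $\phi_2\to\delta$ gives $p(\eta*w)=0$. This holds for all $p$ and $\eta$, and the probability densities span $\D$. Hence $w=0$.
\end{proof}

The third restriction is the algebraic form of the Shearing Lemma.

\begin{lem}\label{vector}
Let $Q'\subset Q$ be a submodule, and let $S\subset Q/Q'$ be an irreducible $\fgl_n$-module of singular vectors with $\dim S>1$. Then $S\cong\g_{-1}$, and the basis $y_i$ of $S$ corresponding to the $\partial_i$ satisfies $\partial_iy_j=\partial_jy_i$.
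\end{lem}

\begin{proof}
Here $n\ge2$. Embed a solid torus in $\R^n$ so that its coordinates agree with the standard ones near the origin. Let $u\in I$ represent an element of $S$, and put $v=x_2\partial_1\cdot u$. For $f=f(x')$ with compact support, (\ref{lie}) gives $L_{x_2\partial_1}(f*u)=f*v$ on the solid torus. So $f*v\in K$ by the Shearing Lemma, and $L_{\eta\partial_j}(f*v)\in K$ for all $\eta\in\D$.

Let $\eta\to\delta$. By (\ref{lie}), the limit is an element of $I$, and hence of $N$. The terms with $|\alpha|\ge2$ vanish in $Q/Q'$. Taking first $f=x_l$ and then $f=1$ near the origin, we obtain in $Q/Q'$
\begin{equation}\label{rels}
x_l\partial_j\cdot v=0\quad(l\ge2),\qquad\qquad \partial_jv+\partial_1(x_1\partial_j\cdot v)=0,
\end{equation}
for all $j$.

As $\dim S>1$, we can choose $u$ to represent a weight vector for which $v\ne0$ in $S$. By (\ref{rels}), $v$ is a highest weight vector for the raising operators $x_l\partial_j$ with $l>j$, and $H_lv=0$ for $l\ge2$. Also $(x_2\partial_1)^2$ vanishes on $S$, so the representation theory of $\fsl_2$ gives $(H_2-H_1)v=v$. Thus $v$ has the same weight as $\partial_1\in\g_{-1}$. It follows that $S\cong\g_{-1}$, with $v=y_1$. The second relation in (\ref{rels}) now reads $\partial_jy_1=\partial_1y_j$, and the other relations follow by applying $\fgl_n$.
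\end{proof}

\subsection{The structure of $Q$}

We recall some facts about $\g$ for $n\ge2$ (cf.\ \cite[Section 13]{KMS}). For $j\ge1$, the space $\g_j$ is the sum of two non-isomorphic irreducible $\fsl_n$-modules: the divergence-free fields and the polynomial multiples of $H$. The brackets
$$[x_1^2\partial_1,x_1^{j+1}\partial_2]=(j+1)x_1^{j+2}\partial_2,\qquad[x_1^2\partial_2,x_1^{j-1}x_2^2\partial_2]=2x_1^{j+1}x_2\partial_2$$
then show that $[\g_1,\g_j]=\g_{j+1}$. So a vector killed by $\g_1$ is singular.

Let $\Sigma^k$ be the $k$-th symmetric power of the $\fsl_n$-module $\g_{-1}$. In terms of fundamental weights, $\Sigma^k$ has highest weight $k\omega_{n-1}$, while the summands of $\g_1$ have highest weights $2\omega_1+\omega_{n-1}$ and $\omega_1$.

\begin{thm}[\textbf{Structure Theorem}]\label{structure}
There are an admissible $\Theta$ and an integer $a\ge0$ such that $Q\cong I_\Theta\oplus(I')^a$. If $n=1$, we can take $\Theta$ without the eigenvalue $0$.
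\end{thm}

\begin{proof}
\textbf{Step 1: a filtration.} In a nonzero quotient $Q/Q'$, the vectors of a degree with maximal real part are singular. They contain an irreducible $\fgl_n$-module $S$, which generates the submodule $\C[\partial]S$. By Lemmas~\ref{osc} and~\ref{vector}, this submodule is a quotient of $I'$, or of $I_\theta$ for a scalar $\theta$ with $0\le\re\theta\le1$. Since $\C[\partial]$ is Noetherian, $Q$ has a finite filtration with factors of this kind. Hence, for $n\ge2$:

\begin{quote}
$(*)$\quad every irreducible $\fsl_n$-submodule of $Q^\lambda$ is a $\Sigma^k$, where $\lambda=n(\theta-1)-k$ and $0\le\re\theta\le1$.
\end{quote}

In particular, $Q^\lambda=0$ if $\re\lambda>0$ (also for $n=1$), and $\fsl_n$ acts trivially on $Q^\lambda$ if $\re\lambda=0$.

\smallskip
\textbf{Step 2: $Q$ is generated by singular vectors.} We define two finite-dimensional $\fgl_n$-submodules $Z$ and $Y$, with $Z\cap Y=0$, that consist of singular vectors and generate $Q$.

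First let $n=1$. Let $Z$ be the span of the singular vectors of degree different from $-1$, and let $Y=Q^{-1}$. The Stretching Lemma shows that $Y$ is singular. By Step 1, $Q$ is generated by the spaces $Q^\lambda$ with $-1\le\re\lambda\le0$, and $Q^\lambda\subset Z$ if $\re\lambda>-1$. If $\re\lambda=-1$ and $\lambda\ne-1$, then $e_1\partial_1=-2H_1$ is invertible on $Q^{\lambda+1}$. So $Q^\lambda\subset\partial_1Q^{\lambda+1}+Z$. Thus $Z+Y$ generates $Q$. The space $Z$ is finite-dimensional because its degrees satisfy $-1\le\re\lambda\le0$, by Lemma~\ref{osc}.

Now let $n\ge2$. Let $Z$ be the space of $\fsl_n$-invariants of $Q$, and let $Y$ be the isotypic component of type $\Sigma^1$ in $Q^{-1}$. By Step 1 and complete reducibility under $\fsl_n$, the space $Z$ is finite-dimensional and $Z+Y$ generates $Q$.

Write $Y=\Sigma^1\otimes U$, where $\fsl_n$ acts trivially on $U$. The action $\g_1\otimes Y\to Q^0$ is $\fsl_n$-invariant. So it has the form $X\cdot(\partial_i\otimes u)=(\partial_i\dv X)\,b(u)$ for a linear map $b$. The Stretching Lemma gives $0=e_1\cdot(\partial_1\otimes u)=2b(u)$. Hence $Y$ is singular.

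Let $z\in Z$ have degree $n(\theta-1)$. The map $X\mapsto X\cdot z$ from $\g_1$ to $Q$ is $\fsl_n$-equivariant. If $n\ge3$, neither summand of $\g_1$ is a $\Sigma^k$, so this map is zero by $(*)$.

If $n=2$, then $\g_1\cong\Sigma^3\oplus\Sigma^1$, and the second summand is spanned by the commuting fields $X_i=x_iH$. By $(*)$, $\Sigma^k$ can occur in $Q^{2\theta-1}$ only if $\re\theta+(k+1)/2\le1$. So $\Sigma^3$ kills $z$, and so does $\Sigma^1$ unless $\re\theta=0$. There are two remaining cases.
\begin{itemize}
\item If $\theta=0$, the Stretching Lemma gives $e_1z=0$. Since $\dv e_1\ne0$, it follows that $\Sigma^1$ kills $z$.
\item If $\theta\neq0$ is purely imaginary, put $z_i=X_i\cdot z$. The space $\g_1z_i$ lies in $Q^{2\theta}$, on which $\fsl_2$ acts trivially. Therefore $\Sigma^3$ kills $z_i$, and $X_i\cdot z_j$ is skew-symmetric in $i,j$. It is also symmetric, because $[X_1,X_2]=0$. So the $z_i$ are singular. If they were nonzero, the $\fgl_2$-module they generate would contain a two-dimensional irreducible module of singular vectors of degree $2\theta-1\ne-1$. This contradicts Lemma~\ref{vector}.
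\end{itemize}
So $Z$ is singular in all cases.

\smallskip
\textbf{Step 3: the decomposition.} By the Oscillation Lemma, $\Theta=1+H_1$ is admissible on $Z$. The same operator is admissible on $Y$, where its eigenvalues belong to $\{0,1\}$, so it is diagonalizable there. Hence $Y$ is a sum of copies of the $\fgl_n$-module $\g_{-1}$.

Let $Z_0$ be the space of $z\in Z$ with $\Theta z=z$ and $\g_{-1}z=0$. As the eigenvalue $1$ is semisimple, $Z_0$ has a $\Theta$-stable complement $W$ in $Z$. Put $W_1=W\cap\ker(\Theta-1)$. The kernel of the action $\g_{-1}\otimes W_1\to Y$ has the form $\g_{-1}\otimes W'$ with $W'\subset Z_0$, so it is zero. Choose a complement $Y'\cong(\g_{-1})^a$ of its image in $Y$. By Lemma~\ref{vector}, which is not needed if $n=1$, we obtain a surjective homomorphism
$$I_\Theta\oplus(I')^a\oplus Z_0\longrightarrow Q,$$
where $\Theta$ now denotes the restriction to $W$.

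The singular vectors of $I_\Theta$ form a sum of spaces $\Sigma^k\otimes W^{(k)}$. By (\ref{e1}), this sum is $W\oplus(\g_{-1}\otimes W_1)$. Likewise, the singular vectors of $I'$ are spanned by the $y_i$. So our homomorphism is injective on singular vectors. Every nonzero submodule contains a nonzero singular vector, and hence the homomorphism is an isomorphism.

It remains to show that $Z_0=0$. Otherwise, the decomposition gives a functional $\ell$ on $I$ that vanishes on $\g\cdot I$, and $z\in I$ with $\ell(z)=1$ and $\partial_1z\in N$. The restriction of $\ell$ to $V$ is a natural bundle map from $E$ to complex $1$-densities. So $s\mapsto\int|\ell(s)|$ is an RPI-seminorm. But $\ell(\phi*\partial_1z)=\partial_1P(\partial)\phi$ for a polynomial $P$ with $P(0)=1$, and this does not vanish for all $\phi$. This contradicts $\partial_1z\in N$.
\end{proof}

\section{Relationship between RPI-seminorms and canonical norms}\label{rel}

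The Structure Theorem says that, modulo sections that no RPI-seminorm can detect, every field is a $\Theta$-density together with some $(n-1)$-forms. We now transfer this statement to $M$ and apply the results of Section~\ref{dens}.

\begin{thm}[\textbf{Domination Theorem}]\label{main}
Let $E$ be a natural vector bundle in dimension $n\ge1$. There are an admissible $\widehat\Theta$ and a natural differential operator $D$ from $E$ to $F_{\widehat\Theta}$ with the following property. For every connected oriented $n$-manifold $M$ and every RPI-seminorm $p$ on $\Gamma_c(M,E)$, there is a constant $C$ such that
$$p(s)\le C\,\|Ds\|_{\widehat\Theta}\qquad\text{for all }s\in\Gamma_c(M,E).$$
\end{thm}

\begin{proof}
We may assume that $V$ is complex, and we use the notation of the Structure Theorem. The composition
$$D:I\to Q\cong I_\Theta\oplus(I')^a\subset I_\Theta\oplus I_1^a$$
is $\C[\partial]$-linear. So the formula $D(\phi*u)=\phi*Du$ defines a differential operator with constant coefficients. It takes values in $F_{\widehat\Theta}$, where $\widehat\Theta=\Theta\oplus1^a$, and it is natural by (\ref{pull}).

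The subspace $U=W\oplus Y'$ of $Q$ generates $Q$ over $\C[\partial]$ and is stable under the jet groups. Let $E'$ be the natural bundle with fibre $U$ and $R(g_x)=J_g(x)\,g_x^*|_U$. Identifying vector densities with $(n-1)$-forms, we have
$$E'=F_\Theta\oplus(\Lambda^{n-1}\otimes\C)^a .$$

Let $K_p$ be the null space of $p$. Choose representatives $u_j\in I$ of a basis $\bar u_j$ of $U$. For a section of $E'$ supported in an oriented chart diffeomorphic to $\R^n$, set
$$\iota\Big(\sum\phi_j\bar u_j\Big)=\sum\phi_j*u_j\pmod{K_p}.$$
Since $\phi*N\subset K_p$, formula (\ref{pull}) shows that two charts give the same result on sections with small support in their intersection. By partitions of unity we obtain a $\G(M)$-equivariant linear map
$$\iota:\Gamma_c(M,E')\to\Gamma_c(M,E)/K_p .$$

Let $v\in V$, and write $v=\sum P_j(\partial)\bar u_j$ in $Q$. In a chart, consider the section $(\sigma,\beta)=\sum(P_j(\partial)\phi)\,\bar u_j$ of $E'$. Then $\iota(\sigma,\beta)=\phi v$ modulo $K_p$. Moreover $D(\phi v)=(\sigma,d\beta)$, because $\sum\phi_i*y_i=\sum\partial_i\phi_i$ in $I_1$. Summing over a partition of unity, we find for every $s\in\Gamma_c(M,E)$ a section $(\sigma,\beta)\in\Gamma_c(M,E')$ with
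$$\iota(\sigma,\beta)=s\pmod{K_p},\qquad Ds=(\sigma,d\beta).$$

The function $p\circ\iota$ is an RPI-seminorm on each summand of $E'$. For $n\ge2$, Propositions~\ref{upper} and~\ref{forms} give
$$p(s)\le C\Big(\|\sigma\|_\Theta+\int|d\beta|\Big)\le C\|Ds\|_{\widehat\Theta}.$$
For $n=1$ they give the additional term $\sup|\beta|$. In this case $I'\cong I_0$, so $s\mapsto\beta$ is itself a natural differential operator. We add it to $D$ as a component of weight $0$.
\end{proof}

Since $\|Ds\|_{\widehat\Theta}$ is itself an RPI-seminorm, it is the largest one up to a constant.

\begin{thm}[\textbf{Uniqueness Theorem}]\label{unique}
Let $n\ge2$. The space $\Gamma_c(M,E)$ admits an RPI-norm if and only if $E\cong F_\Theta$ for an admissible $\Theta$. In this case every RPI-norm is equivalent to $\|\cdot\|_\Theta$.
\end{thm}

\begin{proof}
If an RPI-norm exists, then $N=0$ for the complexified bundle, and $I\cong I_\Theta\oplus(I')^a$. The $\C[\partial]$-module $I$ is free, so its rank $\dim W+a$ equals $\dim(I/\g_{-1}I)=\dim W+na$. Hence $a=0$. As $\fgl_n$-modules, $V\cong I/\g_{-1}I\cong W$. So $V$ consists of $\fsl_n$-invariants, that is, $V=Z=W$. Thus $R(g_x)$ is an admissible matrix power of $J_g(x)$, and the same is true before complexification. The remaining claims are Lemma~\ref{normal} and Propositions~\ref{upper} and~\ref{lower}.
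\end{proof}

By an \emph{irreducible tensor bundle} we mean the natural bundle given by an irreducible component of the tensors of some type, twisted by densities of a real weight.

\begin{thm}[\textbf{Classification Theorem}]\label{list}
Let $n\ge2$ and let $E$ be an irreducible tensor bundle. A nonzero RPI-seminorm on $\Gamma_c(M,E)$ exists if and only if $E$ is isomorphic to the bundle of $\theta$-densities with $0\le\theta\le1$, or to the bundle of $(n-1)$-forms. In the first case the RPI-seminorms are those listed in Proposition~\ref{scalar}. In the second they are the nonnegative multiples of $\int|d\beta|$.
\end{thm}

\begin{proof}
A nonzero RPI-seminorm is nonzero in some chart, so $Q\ne0$. The complexified fibre is an irreducible $\fgl_n$-module of singular vectors in $I$. It generates $I$, so it injects into $Q$. If its dimension is $1$, Lemma~\ref{osc} gives $0\le\theta\le1$. Otherwise Lemma~\ref{vector} identifies $E$ with the vector densities, that is, with the $(n-1)$-forms. Propositions~\ref{scalar} and~\ref{forms} complete the proof.
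\end{proof}

For instance, when $n\ge2$ every RPI-seminorm vanishes on vector fields, on symmetric covariant $2$-tensors, and on $k$-forms with $1\le k\le n-2$.

\begin{rem}\label{KP}
Let $1<q<\infty$ and $\Theta=\frac1q\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Then $\|(f_1,f_2)\|_\Theta$ is equivalent to the Kalton--Peck quasi-norm \cite{KP}
$$\|f_1\|_q+\Big\|f_2-f_1\log\frac{|f_1|}{\|f_1\|_q}\Big\|_q .$$
Indeed, $m^{-\Theta}(f_1,f_2)=m^{-1/q}(f_1,\ f_2-f_1\log m^{1/q})$. Since $t\log t$ is bounded on bounded intervals, this function is bounded exactly when $f_1$ and $f_2-f_1\log|f_1|$ are $O(m^{1/q})$. The claim follows from Lemma~\ref{normal} and homogeneity. Descriptions of the Kalton--Peck spaces as vector-valued Orlicz spaces appear in \cite{ACK}, and bounded group actions on them are studied in \cite{CF}. Theorem~\ref{unique} shows that, for $n\geq2$, invariance alone forces this norm.
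\end{rem}

\subsection{Inner products and the natural pseudo-distance}

We finally return to the questions of \cite{FL}.

\begin{cor}\label{hilbert}
Let $n\ge2$. Some inner product on $\Gamma_c(M,E)$ induces an RPI-norm if and only if $E\cong F_\Theta$, where $\Theta-\frac12$ is skew-symmetric for an inner product on $W$.
\end{cor}

\begin{proof}
If $\Theta-\frac12$ is skew-symmetric, then $(\int|s|^2)^{1/2}$ is such a norm. Conversely, let $p$ be an RPI-norm induced by an inner product. By Theorem~\ref{unique}, $E\cong F_\Theta$ and $p$ is equivalent to $\|\cdot\|_\Theta$.

In a chart, let $\phi_1,\phi_2,\dots$ be translates of a nonzero function, supported in disjoint closed balls. Set $s_k=\sum_{j=1}^{2k}(-1)^j\phi_jw$ for $w\in W$. By the disc theorem, the Gram matrix of the $\phi_jw$ has constant diagonal entries and constant off-diagonal entries. Hence $p(s_k)=k^{1/2}p(s_1)$. Choose a probability density equal to $c\,dx/k$ on $\supp s_k$, with $c$ small and fixed. The definition of the canonical norm and Lemma~\ref{normal} show that $\|s_k\|_\Theta$ is comparable to $|k^\Theta w|$, uniformly in $k$ and $w$. So $t^{\Theta-1/2}$ is a bounded group, and it preserves an inner product.
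\end{proof}

For functions we can also allow the finite regularity used in \cite{FL}. Orientability can be dropped too: the proofs of Propositions~\ref{cont}, \ref{lsc} and~\ref{scalar}(1) use it only in the disc theorem, which needs no orientation hypothesis on a non-orientable manifold.

\begin{cor}\label{functions}
Let $M$ be any connected manifold of dimension $n\ge2$, and let $1\le k\le\infty$. The seminorms on $C^k_c(M)$ that are invariant under compactly supported $C^k$ isotopies are exactly the functions $\Phi(\max f,-\min f)$ of Proposition~\ref{scalar}(1).
\end{cor}

\begin{proof}
We use a device that also appears in \cite{BS1}. Fix a compact set $L$ in a chart, and $u\in\D$ equal to $x_1$ on $L$. If $f\in C^k$ is supported in $L$ and $|\partial_1f|<1$, then $g(x)=(x_1+f(x),x')$ is a $C^k$ diffeomorphism, isotopic to the identity, and $f=u\circ g-u$. Hence $p(f)\le2p(u)$. So $p$ is $C^1$-continuous on functions supported in any fixed compact set. Now apply Proposition~\ref{scalar} to the smooth functions, which are dense.
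\end{proof}

Thus, in dimension at least two, all RPI-norms together determine only the range of a function, up to sign. On a closed manifold each of them is equivalent to $\max|f|$. Consequently every pseudo-distance $\inf_hp(\varphi-\psi\circ h)$ defined by an RPI-norm is bi-Lipschitz equivalent to the natural pseudo-distance.

\section{Open problems and conclusions}\label{open}

We have shown that every invariant way of measuring a field by a seminorm is controlled by a canonical norm of a natural differential operator. In dimension at least two, invariant norms exist only on densities of admissible weight and are unique up to equivalence. The abundance of inequivalent RPI-norms found in \cite{FL} is therefore peculiar to dimension one.

Some questions remain. Our exact formulas cover real scalar weights. For a general admissible $\Theta$, the Mixing Lemma suggests a description of all RPI-seminorms in terms of a convex order on sections, which we have not worked out.

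Apart from Corollary~\ref{functions}, we have considered smooth sections over oriented manifolds. The proof of Proposition~\ref{cont} loses derivatives, and we do not know whether RPI-seminorms on $C^k$ sections of a general bundle are automatically continuous.

Finally, one may replace $\G(M)$ by the volume-preserving, symplectic or contact diffeomorphisms. The symplectic results quoted in the Introduction concern functions, and it would be interesting to find the corresponding Domination Theorem for tensor fields.

\begin{thebibliography}{99}

\bibitem{AF} M.~M. Alonso Ferrero, \emph{New pseudodistances associated with reparametrization invariant seminorms}, arXiv:0903.3401.

\bibitem{ACK} G. Androulakis, C.~D. Cazacu and N.~J. Kalton, \emph{Twisted sums, Fenchel--Orlicz spaces and property (M)}, Houston J. Math. \textbf{24} (1998), 105--126.

\bibitem{BBM} M. Bauer, M. Bruveris and P.~W. Michor, \emph{Uniqueness of the Fisher--Rao metric on the space of smooth densities}, Bull. London Math. Soc. \textbf{48} (2016), 499--506.

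\bibitem{BO} L. Buhovsky and Y. Ostrover, \emph{On the uniqueness of Hofer's geometry}, Geom. Funct. Anal. \textbf{21} (2011), 1296--1330.

\bibitem{BS1} L. Buhovsky and M. Stoki\'c, \emph{Flexibility of the adjoint action of the group of Hamiltonian diffeomorphisms}, arXiv:2303.04106.

\bibitem{BS2} L. Buhovsky and M. Stoki\'c, \emph{Flexibility of the Hamiltonian adjoint action and classification of bi-invariant metrics}, arXiv:2510.26590.

\bibitem{CF} J.~M.~F. Castillo and V. Ferenczi, \emph{Group actions on twisted sums of Banach spaces}, arXiv:2003.09767.

\bibitem{DF} P. Donatini and P. Frosini, \emph{Natural pseudodistances between closed manifolds}, Forum Math. \textbf{16} (2004), 695--715.

\bibitem{FL} P. Frosini and C. Landi, \emph{Reparametrization invariant norms}, Trans. Amer. Math. Soc. \textbf{361} (2009), 407--452.

\bibitem{Hi} M.~W. Hirsch, \emph{Differential topology}, Springer, 1976.

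\bibitem{KP} N.~J. Kalton and N.~T. Peck, \emph{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. \textbf{255} (1979), 1--30.

\bibitem{KMS} I. Kol\'a\v{r}, P.~W. Michor and J. Slov\'ak, \emph{Natural operations in differential geometry}, Springer, 1993.

\bibitem{Le} L. Lempert, \emph{On the adjoint action of the group of symplectic diffeomorphisms}, Pure Appl. Math. Q. \textbf{18} (2022), 657--682.

\bibitem{Me} G.~H. Meisters, \emph{Translation-invariant linear forms and a formula for the Dirac measure}, J. Funct. Anal. \textbf{8} (1971), 173--188.

\bibitem{OW} Y. Ostrover and R. Wagner, \emph{On the extremality of Hofer's metric on the group of Hamiltonian diffeomorphisms}, Int. Math. Res. Not. (2005), no.~35, 2123--2141.

\bibitem{Pa} R.~S. Palais, \emph{Natural operations on differential forms}, Trans. Amer. Math. Soc. \textbf{92} (1959), 125--141.

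\bibitem{Ru} A.~N. Rudakov, \emph{Irreducible representations of infinite-dimensional Lie algebras of Cartan type}, Math. USSR-Izv. \textbf{8} (1974), 836--866.

\bibitem{Te} C.-L. Terng, \emph{Natural vector bundles and natural differential operators}, Amer. J. Math. \textbf{100} (1978), 775--828.

\end{thebibliography}

\end{document}
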